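\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\AT}{AT}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Monochromatic components of size two in graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We prove that from every graph of Euler genus $g$ one can delete at most
$3g$ edges and a matching so that the remaining graph has Alon--Tarsi
number at most 4. The constant 3 is best possible. From this result, and
from related ones for sparser graphs, we deduce the following for every
graph $G$ of Euler genus $g$.
\begin{enumerate}
\item With lists of size 4, $G$ has a coloring whose monochromatic
  components have size at most $6g+2$, and size at most 2 outside a set of
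  at most $12g$ vertices.
\item If $G$ is triangle-free, then with lists of size 3 it has a coloring
  whose monochromatic components have size at most $4g+2$, and size at
  most 2 outside a set of at most $8g$ vertices.
\item If $G$ has girth at least 5, then with lists of size 2 it has a
  coloring whose monochromatic components have size at most $25g+5$, and
  size at most 5 outside a set of at most $50g$ vertices. For girth at
  least 6, these three bounds become $9g+3$, $3$ and $18g$.
\end{enumerate}
In (1) and (2), the size of the lists, the bound 2 and the linear
dependence on $g$ are all optimal. These results strengthen theorems of
Esperet and Ochem and of Dvo\v{r}\'ak and Norin.
\end{abstract}

\maketitle

\section{Introduction}

Vertex colorings in this paper need not be proper. A \emph{monochromatic
component} of a coloring is a connected component of the subgraph induced
by a color class, and its \emph{size} is its order. A \emph{$k$-list
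assignment} $L$ gives each vertex $v$ a set $L(v)$ of at least $k$ colors,
and an \emph{$L$-coloring} colors each $v$ from $L(v)$. We ask how small
the monochromatic components can be made when $k$ is given.

For planar graphs the answer is known for every $k$. Thomassen~\cite{T94}
showed that lists of size 5 allow a proper coloring, and Voigt~\cite{V93}
that lists of size 4 do not. Cushing and Kierstead~\cite{CK10} showed that
lists of size 4 allow components of size at most 2. With three colors, no
constant bound on the components is possible~\cite{ADOV03,KMRV97}.

\smallskip

On a surface of Euler genus $g$ some components may have to be large, and
the aim is to keep them small outside a set of $O(g)$ vertices. Esperet
and Ochem~\cite{EO16} achieved this with lists of size 5 and components of
size at most 3. They conjectured that lists of size 4 suffice to bound all
components in terms of $g$. Dvo\v{r}\'ak and Norin~\cite{DN17} proved the
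conjecture, with the bound $O(g)$ (see also~\cite[Section 3.5]{W18}).
Their argument uses separators, and the components it produces are bounded
only by a large constant, even in the plane.

We show that the exact planar bounds hold on every surface, up to $O(g)$
vertices (Theorem~\ref{th:col}). With lists of size 4, all but at most
$12g$ vertices can be placed in monochromatic components of size at most
2. With lists of size 5, there is a coloring with at most $3g$
monochromatic edges. The second statement is closest to a theorem of
Kawarabayashi and Thomassen~\cite{KT12}, who made the graph 5-choosable by
deleting at most $1000g$ vertices. We only need to delete $3g$ edges.

\smallskip

Esperet and Ochem also treated triangle-free graphs with lists of size 3,
and graphs of girth at least 6 with lists of size 2. Outside a set of
$O(g)$ vertices, their components have size at most 10 and 16,
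respectively. Dvo\v{r}\'ak and Norin~\cite{DN17} obtained bounded
components for girth 5 and lists of size 2. We lower 10 to 2, which
extends a planar theorem of \v{S}krekovski~\cite{S99}
(Theorem~\ref{th:g4col}). We also lower 16 to 3, and obtain the bound 5
for girth 5 (Theorem~\ref{th:g5col}).

\smallskip

All these colorings come from deleting a few edges, chosen independently
of the lists. In Section~\ref{sec:edges} we prove that, in a graph of
Euler genus $g$,
\begin{enumerate}
\item deleting at most $3g$ edges brings the Alon--Tarsi number down to at
  most 5, and deleting a further matching brings it down to at most 4
  (Theorem~\ref{th:main});
\item if the girth is at least 4, 5 or 6, deleting $O(g)$ edges makes every
  subgraph as sparse as a planar graph of that girth, up to an additive
  constant (Lemma~\ref{lem:sparse}).
\end{enumerate}
The first statement is the main result. Its planar case is due to
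Zhu~\cite{Z19} and to Grytczuk and Zhu~\cite{GZ20}. The second is a short
counting argument, which lets us apply theorems on sparse graphs of
Hendrey and Wood~\cite{HW19} and of Mies and Moore~\cite{MM24}.
Section~\ref{sec:lower} contains the lower bounds and the questions that
remain open.

\section{Graphs on surfaces}

Graphs are finite and simple. Surfaces are compact, connected and without
boundary, and a surface of Euler characteristic $\chi$ has \emph{Euler
genus} $2-\chi$. The Euler genus of a graph is the least Euler genus of a
surface in which it embeds. We use two standard facts
from~\cite[Sections 3.4 and 4.4]{MoTh}. First, an embedding of a connected
graph in a surface of least Euler genus is cellular. Second, Euler genus
is additive over components and blocks. In particular, the Euler genera of
vertex-disjoint subgraphs of $G$ sum to at most the Euler genus of $G$.

A \emph{triangulation} is a cellularly embedded graph with at least four
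vertices in which every face is a triangle. The neighbors of a vertex $v$,
in their order around $v$, form a cycle, the \emph{link} of $v$. Each edge
lies on two faces, and their third vertices are distinct. By Euler's
formula, an $n$-vertex triangulation of a surface of Euler genus $g$ has
$3n-6+3g$ edges.

\begin{lem}\label{lem:tri}
Every graph of Euler genus $g$ is a subgraph of a triangulation of a
surface of Euler genus $g$.
\end{lem}

\begin{proof}
By adding vertices and bridges, we may assume that the graph is connected
and has at least three vertices. Embed it cellularly in a surface of Euler
genus $g$. In each face, with boundary walk $v_1\dots v_k$ (so $k\ge3$),
draw a new cycle $u_1\dots u_k$ and join $u_i$ to $v_i$ and $v_{i+1}$,
indices modulo $k$. Then add a vertex inside the new cycle, adjacent to
all the $u_i$. Since $v_i\ne v_{i+1}$, the resulting graph is simple.
\end{proof}

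Associate a variable $x_v$ with each vertex $v$. For a set $E$ of edges,
let $P_E=\prod_{uv\in E}(x_u-x_v)$. This real polynomial is homogeneous
and is defined up to sign. We write $x^\eta=\prod_v x_v^{\eta(v)}$, and say
that a monomial \emph{occurs} in a polynomial if its coefficient is
non-zero. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such
that a monomial with all exponents less than $k$ occurs in $P_{E(G)}$.
Alon and Tarsi~\cite{AT92} proved that if $\AT(G)\le k$, then $G$ has a
proper $L$-coloring for every $k$-list assignment $L$. If $H$ is a
subgraph of $G$, then $P_{E(H)}$ divides $P_{E(G)}$, and so
$\AT(H)\le\AT(G)$.

\section{Exceptional edges in graphs on surfaces}\label{sec:edges}

\begin{thm}\label{th:main}
Every graph $G$ of Euler genus $g$ has a set $F$ of at most $3g$ edges and
a matching $M$ such that
\[
\AT(G-F)\le 5\qquad\text{and}\qquad \AT(G-F-M)\le 4 .
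\]
\end{thm}

We will grow a spanning subgraph of a triangulation, starting from a face,
so that each new vertex contributes exactly three edges. Euler's formula
then shows that exactly $3g$ edges are left over. In this way we never
have to cut the surface or keep track of its topology.

The elementary step is that of Thomassen~\cite{T94}, and the calculation
in Lemma~\ref{lem:rules}(iii) is that of Grytczuk and Zhu~\cite{GZ20}.
Shellings of triangulations with $O(g)$ special edges were used for
encoding by Castelli Aleardi, Fusy and Lewiner~\cite{CFL09}. The new
ingredient is Lemma~\ref{lem:grow}, which shows that on any surface the
elementary steps can be arranged so that no vertex contributes fewer than
three edges.

\smallskip

Fix a triangulation $T$ with vertex set $V$. For $O\subseteq V$, let
$N(O)$ be the set of vertices of $V\setminus O$ with a neighbor in $O$. A
\emph{state} is a pair $(O,Z)$ of disjoint subsets of $V$ such that every
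vertex of $Z$ has at least two neighbors in $O\cup Z$. A vertex outside
$O\cup Z$ is \emph{exposed} if it lies in $N(O)$, and \emph{fresh}
otherwise. One can think of $Z$ as precolored, and of $O$ as set aside for
the duration of a recursive call. An exposed vertex has one of its three
edges reserved to join it to $O$.

An \emph{extension} of the state $(O,Z)$ is a set
$Y\subseteq V\setminus(O\cup Z)$ in which every vertex has at least two
neighbors in $Y\cup Z$, and which has a \emph{certificate}. This is a set
$E$ of edges of $T$, each with one end in $Y$ and the other in $Y\cup Z$,
with the following properties, where $B=Y\cap N(O)$.
\begin{enumerate}[\bf (E1)]
\item $|E|=3|Y|-|B|$.
\item A monomial $x^\eta$ in the variables of $Y$ occurs in $P_E$, with
  $\eta(y)\le 4$ for all $y\in Y$ and $\eta(y)\le 2$ for all $y\in B$.
\item There is a matching $M\subseteq E$ with all its ends in $Y$, and a
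  monomial $x^\eta$ in the variables of $Y$ occurring in
  $P_{E\setminus M}$, with $\eta(y)\le 3$ for all $y\in Y$ and
  $\eta(y)+d_M(y)\le 2$ for all $y\in B$.
\end{enumerate}
Here $d_M(y)$ is 1 if $M$ covers $y$, and 0 otherwise. Since the monomials
involve only variables of $Y$, we may set $x_z=0$ for all $z\in Z$ when
checking {\bf (E2)} and {\bf (E3)}.

The empty set is an extension of every state. If $Y$ is an extension of
$(O,Z)$, then $(O,Z\cup Y)$ is a state. Moreover,
$(O\cup\{v\},Z\setminus\{v\})$ is a state for every $v\notin O$.

\begin{lem}\label{lem:rules}
Let $(O,Z)$ be a state.
\begin{enumerate}[(i)]
\item If $Y_1$ is an extension of $(O,Z)$ and $Y_2$ is an extension of
  $(O,Z\cup Y_1)$, then $Y_1\cup Y_2$ is an extension of $(O,Z)$.
\item If $v\in Z$, then every extension $Y$ of
  $(O\cup\{v\},Z\setminus\{v\})$ is an extension of $(O,Z)$.
\item Let $v$ be exposed, and let $Y$ be an extension of $(O\cup\{v\},Z)$.
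  If $v$ has distinct neighbors $a\in Z$ and $z\in Z\cup(Y\cap N(O))$,
  then $Y\cup\{v\}$ is an extension of $(O,Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case the condition on the number of neighbors is immediate, so we
only construct a certificate.

\smallskip

\noindent (i) Let $E_1,E_2$ be certificates for $Y_1,Y_2$. They are
disjoint, so $E_1\cup E_2$ satisfies {\bf (E1)}. Let $(M_1,\eta_1)$ and
$(M_2,\eta_2)$ be given by {\bf (E3)}. Then $M_1\cup M_2$ is a matching.
Consider the coefficient of $x^{\eta_1}x^{\eta_2}$ in
$P_{E_1\setminus M_1}P_{E_2\setminus M_2}$. The first factor involves no
variable of $Y_2$, so any term of the second factor that contributes is
divisible by $x^{\eta_2}$. By homogeneity, this term is a scalar multiple
of $x^{\eta_2}$. The coefficient is therefore the product of two non-zero
coefficients, which gives {\bf (E3)}. The same argument without matchings
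gives {\bf (E2)}.

\smallskip

For (ii) and (iii), let $E$ be a certificate for $Y$. Let $U$ be the set
of neighbors of $v$ in $Y\setminus N(O)$, and let $m=\prod_{u\in U}x_u$.
Note that $Y\cap N(O\cup\{v\})$ is the disjoint union of $Y\cap N(O)$ and
$U$, and that no edge of $E$ is incident to $v$. The monomials given by
{\bf (E2)} and {\bf (E3)} have exponents at most 2 on $U$.

\smallskip

\noindent (ii) The set $E\cup\{vu: u\in U\}$ satisfies {\bf (E1)}. Since
we may set $x_v=0$, the new edges multiply the polynomials by $\pm m$. So
we multiply both monomials by $m$ and keep the matching. The exponents on
$U$ become at most 3, and the others do not change.

\smallskip

\noindent (iii) Let $E'=E\cup\{va,vz\}\cup\{vu:u\in U\}$. Neither $a$ nor
$z$ is in $U$, so $|E'|=|E|+|U|+2$, and {\bf (E1)} holds because $v$ is
exposed.

Set the variables of $Z$ to zero. Let $(M,\eta)$ be given by {\bf (E3)}
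for $Y$, let $Q=P_{E\setminus M}$, and let $c(\theta)$ be the coefficient
of $x^\theta$ in $Q$ (zero if $\theta$ has a negative entry). Then
\begin{equation}\label{eq:prod}
P_{E'\setminus M}=\pm\, x_v\,(x_z-x_v)\prod_{u\in U}(x_u-x_v)\cdot Q ,
\end{equation}
and $Q$ does not involve $x_v$. As a polynomial in $x_v$, the right-hand
side has linear coefficient $\pm x_z m Q$ and quadratic coefficient
$\pm\big(m+\sum_{u\in U}x_z\,m/x_u\big)Q$. Hence the coefficient of
$x_v^2\,m\,x^\eta$ in~\eqref{eq:prod} is
\begin{equation}\label{eq:coef}
\pm\Big(c(\eta)+\sum_{u\in U}c(\eta+e_u-e_z)\Big),
\end{equation}
where $e_w$ is the unit vector of $w$, and the sum is omitted if $z\in Z$.

If~\eqref{eq:coef} is non-zero, then $M$ and $x_v^2\,m\,x^\eta$ satisfy
{\bf (E3)}. Indeed, $v$ has exponent 2 and is not covered, the exponents
on $U$ are at most 3, and the other exponents are unchanged.

Suppose now that~\eqref{eq:coef} is zero. Since $c(\eta)\ne0$, we have
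$z\in Y$, and there is $u\in U$ such that $x^\theta$ occurs in $Q$, where
$\theta=\eta+e_u-e_z$. There are two cases.

If $M$ covers $u$, then $\eta(u)\le 1$. The linear coefficient
of~\eqref{eq:prod} shows that
\[
x_v\,x_z\,m\,x^\theta=x_v\,x_u\,m\,x^\eta
\]
occurs in $P_{E'\setminus M}$. In this monomial $v$ has exponent 1, every
vertex of $U$ has exponent at most 3, and the other exponents are those of
$\eta$. So {\bf (E3)} holds.

If $M$ does not cover $u$, let $M'=M\cup\{vu\}$, which is a matching. The
coefficient of $x_v$ in $P_{E'\setminus M'}$ is $\pm x_z(m/x_u)Q$, so
\[
x_v\,x_z\,(m/x_u)\,x^\theta=x_v\,m\,x^\eta
\]
occurs in $P_{E'\setminus M'}$. The two newly covered vertices are $v$,
which has exponent 1, and $u$, which is not in $N(O)$. The exponents on
$U$ are at most 3, so {\bf (E3)} holds again.

Finally, repeat the calculation with $M=\emptyset$ and with $\eta$ given
by {\bf (E2)}. It shows that $P_{E'}$ contains either $x_v^2\,m\,x^\eta$
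or, for some $u\in U$, the monomial $x_v\,x_u\,m\,x^\eta$. Both have
exponents at most 4 on $U$ and at most 2 on $v$, which gives {\bf (E2)}.
\end{proof}

A face of $T$ is \emph{$O$-free} if none of its vertices is in $O$. Form a
graph on the $O$-free faces by joining two of them when they share an
edge. The components of this graph are the \emph{$O$-regions}. A vertex of
a region is a vertex of one of its faces.

\begin{lem}\label{lem:grow}
Let $(O,Z)$ be a state, and let $\Delta$ be an $O$-region containing a
face with at least two vertices in $Z$. Then $(O,Z)$ has an extension $Y$
such that $Y\cup Z$ contains every vertex of $\Delta$.
\end{lem}

\begin{proof}
We use induction on $|V\setminus O|$. Fix $O$, and assume the lemma for
all larger sets. It is enough to prove the following for every $Z$.
\begin{itemize}
\item[$(*)$] If $(O,Z)$ is a state and $aby$ is an $O$-free face with
  $a,b\in Z$ and $y\notin Z$, then $(O,Z)$ has a non-empty extension.
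\end{itemize}
Indeed, let $Y$ be a maximal extension of $(O,Z)$. By $(*)$ applied to
$(O,Z\cup Y)$ and by Lemma~\ref{lem:rules}(i), no face of $\Delta$ has
exactly two vertices in $Y\cup Z$. So some face of $\Delta$ has all three
vertices in $Y\cup Z$, and this property passes across edges to every face
of $\Delta$.

\smallskip

We now prove $(*)$. The words fresh and exposed always refer to $(O,Z)$.
If $y$ is exposed, then $\{y\}$ is an extension, by
Lemma~\ref{lem:rules}(iii) with $v=y$, $z=b$ and $Y=\emptyset$. So assume
that $y$ is fresh.

Let $w_0=b,w_1=y,w_2,\dots,w_{d-1}$ be the link of $a$. By the definition
of a state, $a$ has a neighbor in $O\cup Z$ other than $b$. Hence there is
a least index $i$ with $2\le i\le d-1$ such that $w_i$ is not fresh. Let
$v=w_i$. As $v$ is adjacent to the fresh vertex $w_{i-1}$, it is not in
$O$, so it is either in $Z$ or exposed. Let $O'=O\cup\{v\}$. The faces
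$aw_jw_{j+1}$ with $0\le j\le i-2$ are $O'$-free, and consecutive ones
share an edge. Thus they lie in one $O'$-region $\Delta'$, which contains
$aby$.

\smallskip

Suppose first that $v\in Z$. Since $a,b\in Z\setminus\{v\}$, the induction
hypothesis applies to $(O',Z\setminus\{v\})$ and $\Delta'$. It gives an
extension containing $y$, which is an extension of $(O,Z)$ by
Lemma~\ref{lem:rules}(ii).

\smallskip

Suppose now that $v$ is exposed. Let $u_0=a,u_1=w_{i-1},u_2,\dots,u_{r-1}$
be the link of $v$. It contains a vertex of $O$, so there is a least index
$k$ with $2\le k\le r-1$ such that $u_k$ is not fresh. Let $z=u_k$. Then
$z\ne a$. Since $z$ is adjacent to the fresh vertex $u_{k-1}$, it is
either in $Z$ or exposed.

We claim that $z$ is a vertex of $\Delta'$. For $1\le j<k$, let $\Phi_j$
be the set of faces containing $u_j$ but not $v$. These faces are
$O'$-free, because $u_j$ is fresh. They correspond to the edges of the
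path from $u_{j-1}$ to $u_{j+1}$ obtained by deleting $v$ from the link of
$u_j$. So $\Phi_j$ is non-empty and lies in a single $O'$-region. The face
$aw_{i-2}w_{i-1}$ belongs to both $\Delta'$ and $\Phi_1$. For
$1\le j<k-1$, the face on the edge $u_ju_{j+1}$ that avoids $v$ belongs to
both $\Phi_j$ and $\Phi_{j+1}$. It follows that
$\Phi_{k-1}\subseteq\Delta'$. Some face of $\Phi_{k-1}$ contains $z$,
which proves the claim.

By the induction hypothesis applied to $(O',Z)$ and $\Delta'$, there is an
extension $Y$ of $(O',Z)$ with $z\in Y\cup Z$. If $z\notin Z$, then $z$ is
exposed, so $z\in Y\cap N(O)$. By Lemma~\ref{lem:rules}(iii),
$Y\cup\{v\}$ is an extension of $(O,Z)$. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:tri} and the monotonicity of the Alon--Tarsi number, it
suffices to find $F$ and $M$ in an $n$-vertex triangulation $T$ of a
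surface of Euler genus $g$. Let $Z=\{a,b,c\}$ be the vertex set of a face.
Then $(\emptyset,Z)$ is a state. The surface is connected, so all faces
lie in one $\emptyset$-region. By Lemma~\ref{lem:grow}, $V\setminus Z$ is
an extension of $(\emptyset,Z)$. Let $E$ be a certificate for it, and let
$E^*=E\cup\{ab,bc,ca\}$. By {\bf (E1)} we have $|E^*|=3(n-3)+3=3n-6$.
Hence $F=E(T)\setminus E^*$ has exactly $3g$ edges.

The monomial $x_a^2x_b$ occurs in $P_{\{ab,bc,ca\}}$. By the homogeneity
argument of Lemma~\ref{lem:rules}(i), its product with the monomial of
{\bf (E2)} occurs in $P_{E^*}$. Likewise, its product with the monomial of
{\bf (E3)} occurs in $P_{E^*\setminus M}$, where $M$ is the matching of
{\bf (E3)}. Thus $\AT(T-F)\le5$ and $\AT(T-F-M)\le4$.
\end{proof}

To pass to colorings, we need to know the effect of putting the deleted
edges back.

\begin{lem}\label{lem:back}
Let $F$ be a set of edges of a graph $G$, and consider a coloring whose
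monochromatic components in $G-F$ have size at most $c$. Then in $G$ every
monochromatic component has size at most $c(|F|+1)$, and at most $2c|F|$
vertices lie in monochromatic components of size more than $c$.
\end{lem}

\begin{proof}
A monochromatic component of $G$ containing $j$ edges of $F$ is made of at
most $j+1$ monochromatic components of $G-F$. So it has size at most
$c(j+1)$. If its size exceeds $c$, then $j\ge1$ and its size is at most
$2cj$. Summing over these components gives the second bound.
\end{proof}

\begin{thm}\label{th:col}
Let $G$ be a graph of Euler genus $g$.
\begin{enumerate}[(i)]
\item For every 4-list assignment $L$, there is an $L$-coloring of $G$
  whose monochromatic components have size at most $6g+2$, and in which at
  most $12g$ vertices lie in monochromatic components of size more than 2.
\item For every 5-list assignment $L$, there is an $L$-coloring of $G$
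  with at most $3g$ monochromatic edges.
\end{enumerate}
\end{thm}

\begin{proof}
Take $F$ and $M$ from Theorem~\ref{th:main}. For (i), the graph $G-F-M$
has a proper $L$-coloring. Its monochromatic components in $G-F$ have size
at most 2, so Lemma~\ref{lem:back} applies with $c=2$. For (ii), take a
proper $L$-coloring of $G-F$.
\end{proof}

We turn to graphs without short cycles. For these, it is enough to delete
the edges responsible for the excess density.

\begin{lem}\label{lem:sparse}
Let $(\gamma,p,q)$ be one of $(4,2,1)$, $(5,5,3)$ and $(6,3,2)$. Every
graph $G$ of girth at least $\gamma$ and Euler genus $g$ has a set $F$ of
at most $pg$ edges such that every non-empty subgraph $H$ of $G-F$
satisfies $q|E(H)|\le p(|V(H)|-1)$.
\end{lem}

\begin{proof}
Note that $p/q=\gamma/(\gamma-2)$. Given weights
$w\colon E(G)\to\{0,1,\dots,q\}$, write $w(S)$ for the total weight of the
edges with both ends in $S\subseteq V(G)$. Choose $w$ of maximum total
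weight subject to $w(S)\le p(|S|-1)$ for all non-empty $S$, and let $F$ be
the set of edges of weight less than $q$. Then $G-F$ has the required
sparsity, and it remains to bound $|F|$.

Call a non-empty set $S$ \emph{tight} if $w(S)=p(|S|-1)$. A tight set
induces a connected graph, since otherwise $w(S)\le p(|S|-2)$. As
$w(S\cup S')+w(S\cap S')\ge w(S)+w(S')$, the union of two intersecting
tight sets is tight. Hence the maximal tight sets $S_1,\dots,S_t$ are
pairwise disjoint. By the choice of $w$, each edge of $F$ has both ends in
some $S_i$.

Let $G[S_i]$ have $e_i$ edges and Euler genus $g_i$. If $G[S_i]$ is a
tree, then $qe_i\le p(|S_i|-1)$. Otherwise every facial walk in a cellular
embedding of $G[S_i]$ has length at least $\gamma$, and Euler's formula
gives $qe_i\le p(|S_i|-2+g_i)$. In both cases $qe_i-w(S_i)\le pg_i$.
Therefore
\[
|F|\le\sum_{i=1}^t\big(qe_i-w(S_i)\big)\le p\sum_{i=1}^t g_i\le pg .
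\qedhere
\]
\end{proof}

Hendrey and Wood~\cite[Theorem 2]{HW19} proved that if every non-empty
subgraph of a graph has average degree less than $\tfrac43k$, then for
every $k$-list assignment $L$ the graph has an $L$-coloring with
monochromatic components of size at most 2.

\begin{thm}\label{th:g4col}
Let $G$ be a triangle-free graph of Euler genus $g$. For every 3-list
assignment $L$, there is an $L$-coloring of $G$ whose monochromatic
components have size at most $4g+2$, and in which at most $8g$ vertices
lie in monochromatic components of size more than 2.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:sparse}, there is a set $F$ of at most $2g$ edges such
that all non-empty subgraphs of $G-F$ have average degree less than 4.
Apply the theorem of Hendrey and Wood to $G-F$ with $k=3$, and then
Lemma~\ref{lem:back} with $c=2$.
\end{proof}

For lists of size 2 we use the following case of the Strong Nine Dragon
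Tree Conjecture, proved by Mies and Moore~\cite{MM24} (and earlier for
$d=2$ in~\cite{KKWWZ13}). Let $d\in\{2,4\}$, and suppose that every
non-empty subgraph $H$ of a graph satisfies
$|E(H)|\le\big(1+\tfrac{d}{d+2}\big)(|V(H)|-1)$. Then the edges of the
graph can be partitioned into two forests, the second of which has at most
$d$ edges in each component.

\begin{thm}\label{th:g5col}
Let $G$ be a graph of Euler genus $g$, and let $L$ be a 2-list assignment.
\begin{enumerate}[(i)]
\item If $G$ has girth at least 5, then it has an $L$-coloring whose
  monochromatic components have size at most $25g+5$, and in which at most
  $50g$ vertices lie in monochromatic components of size more than 5.
\item If $G$ has girth at least 6, then it has an $L$-coloring whose
  monochromatic components have size at most $9g+3$, and in which at most
  $18g$ vertices lie in monochromatic components of size more than 3.
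\end{enumerate}
\end{thm}

\begin{proof}
Let $d=4$ in (i) and $d=2$ in (ii), so that $1+\tfrac{d}{d+2}$ equals
$\tfrac53$ and $\tfrac32$, respectively. Lemma~\ref{lem:sparse} gives a
set $F$ of at most $(d+1)g$ edges such that $G-F$ splits into two forests
as above. Take a proper $L$-coloring of the first forest, viewed as a
spanning subgraph. All monochromatic edges of $G-F$ lie in the second
forest, so Lemma~\ref{lem:back} applies with $c=d+1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first show that the constant 3 in Theorem~\ref{th:main} cannot be
decreased. For $n\ge3$, the complete graph $K_n$ has Euler genus
$g=\lceil(n-3)(n-4)/6\rceil$ (see~\cite{R74}), and hence at least
$3n-9+3g$ edges. An $n$-vertex graph with Alon--Tarsi number at most $k$
has at most $(k-1)n$ edges, and a matching has at most $n/2$ edges. So
either conclusion of Theorem~\ref{th:main} forces
\[
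|F|\ge 3g-9-n=3g-O(\sqrt g).
\]

In Theorems~\ref{th:col}(i) and~\ref{th:g4col}, the lists cannot be
shortened. Indeed, no constant bounds the components in 3-colorings of
planar graphs~\cite{ADOV03,KMRV97}, or in 2-colorings of triangle-free
planar graphs~\cite{EJ14}. The bound 2 cannot be replaced by 1, whatever
function of $g$ bounds the number of exceptional vertices. To see this,
take many disjoint copies of Voigt's planar graph that is not
4-choosable~\cite{V93}, or of her triangle-free planar graph that is not
3-choosable~\cite{V95}.

Finally, a standard list assignment (compare~\cite{DN17}) shows that in
these two theorems both the size of the largest component and the number
of exceptional vertices must grow linearly with $g$.

\begin{prop}
For all integers $k,t\ge2$, there are a bipartite graph of Euler genus at
most $k^{k+2}t$ and a $k$-list assignment $L$ such that every $L$-coloring
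has a monochromatic component of size more than $t$.
\end{prop}

\begin{proof}
Take the complete bipartite graph with parts $A$ and $B$ of sizes $k$ and
$k^{k+1}t$. By Euler's formula, its Euler genus is at most its number of
edges. Give the vertices of $A$ pairwise disjoint lists of size $k$. There
are $k^k$ sets consisting of one color from each of these lists. Give each
such set as a list to $kt$ vertices of $B$. In any $L$-coloring, there are
$kt$ vertices of $B$ whose list is the set of colors used on $A$. At least
$t$ of them receive the color of the same vertex of $A$.
\end{proof}

The graphs above that force exceptional vertices have many short cycles
that are not contractible. Han and Zhu~\cite{HZ16} proved that if a graph
on a fixed surface has no short non-contractible cycle, then lists of size
4 allow a coloring in which each vertex has at most two neighbors of its
own color. We expect that one such neighbor is enough.

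\begin{conj}\label{conj:local}
For every surface there is an integer $w$ with the following property. If
$G$ is embedded in the surface and has no non-contractible cycle of length
less than $w$, then for every 4-list assignment $L$ it has an $L$-coloring
whose monochromatic components have size at most 2.
\end{conj}

We have not been able to prove Conjecture~\ref{conj:local}. It would
follow if $F\cup M$ in Theorem~\ref{th:main} could be made a matching for
these graphs, but Lemma~\ref{lem:grow} gives no control over the position
of $F$. We also do not know whether the component sizes 5 and 3 in
Theorem~\ref{th:g5col} are optimal.

\medskip

\noindent \textbf{Related results.} Grzesik, Kopfov\'a, Kucheriya, Li and
Prorok~\cite{GKKLP26} recently proved a partition theorem for the maximum
average degree. It implies that a graph of maximum average degree less
than $\tfrac{2c}{c+1}k$ has a $k$-coloring with monochromatic components
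of size at most $c$. For colorings without lists, this gives another route
to the sizes 5 and 3 in Theorem~\ref{th:g5col}. For four colors and
maximum average degree less than 6 it gives components of size 3, so it
does not yield Theorem~\ref{th:col}(i), even without lists.

\end{document}
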